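\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{The Cohen--Lyndon property in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F05, 20F06, 20F65, 20F67}
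\keywords{Cohen--Lyndon property, Non-positive curvature, Weight test, Small-cancellation, Perfect matchings}

\begin{document}

\begin{abstract}
We characterise the Cohen--Lyndon property by a curvature bound on surfaces, and deduce that it holds for every finite presentation over which no reduced branched surface is positively curved. This includes all finite presentations that pass the weight test, with arbitrary real weights. The characterisation also recovers the theorems of Cohen--Lyndon and of Arenas and Duda on one-relator and small-cancellation presentations. Diagrammatic reducibility alone does not imply the property.
\end{abstract}

\maketitle

\section{Introduction}

A presentation $P=\langle S\mid R\rangle$ has the \emph{Cohen--Lyndon property} if the normal closure $\nclose{R}$ is freely generated by conjugates of the relators, one from each $\nclose{R}$-conjugacy class. Arenas~\cite{Are23} proved this for finite $C(6)$ presentations and, with Duda, for finite $C(4)$--$T(4)$ and $C(3)$--$T(6)$ presentations. Our aim is to show that the property follows from non-positive curvature, with no hypothesis on overlaps between relators.

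Curvature will be measured on surfaces. Consider a closed surface tiled by polygons whose boundary labels are powers of relators, and give area $d$ to a polygon labelled $r^d$. If the tiling has $V$ vertices and $E$ edges, its \emph{total curvature} is
$$\tau=V-E+\area .$$
When every polygon has area $1$, this is the Euler characteristic. We call $P$ \emph{non-positively curved} if $\tau\leq 0$ for every such tiling without cancellable pairs. The precise formulation, which allows for relators that are proper powers and for $2$-complexes with several vertices, is Definition~\ref{def:npc}.

\begin{theorem}\label{thm:npc}
Every finite non-positively curved presentation $\langle S\mid r_1,\ldots,r_k\rangle$ has the Cohen--Lyndon property. That is, writing $N=\nclose{r_1,\ldots,r_k}$ and $N_F(\langle r_i\rangle)$ for the normaliser in $F=F(S)$, there are full left transversals $T_i$ of $N_F(\langle r_i\rangle)N$ in $F$ with
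$$N=\mathop{\ast}_{1\leq i\leq k,\ t\in T_i} t\langle r_i\rangle t^{-1}.$$
\end{theorem}

We obtain this from a necessary and sufficient condition, which applies to all countable presentations. Call $P$ \emph{locally Cohen--Lyndon} if the property holds for each subgroup generated by finitely many conjugates of relators; every diagrammatically reducible presentation is of this kind. An \emph{essential surface} for $g\in\nclose{R}$ is a $\pi_1$-injective surface in the Cayley graph, bounded by powers of relators and powers of $g$. Its \emph{degree} is the number of times that its boundary runs around $g$. See Definitions~\ref{def:cl} and~\ref{def:essential}.

\begin{theorem}\label{thm:criterion}
For a countable presentation $P$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ has the Cohen--Lyndon property.
\item $P$ is locally Cohen--Lyndon and, for each $1\neq g\in\nclose{R}$, the ratio $\area(\Sigma)/\deg(\Sigma)$ is bounded as $\Sigma$ ranges over the essential surfaces for $g$.
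\item $P$ is locally Cohen--Lyndon and, for each $1\neq g\in\nclose{R}$, the ratio $\tau(\Sigma)/\deg(\Sigma)$ is bounded above as $\Sigma$ ranges over the essential surfaces for $g$.
\end{enumerate}
\end{theorem}

These two theorems have the following consequences.

\begin{corollary}\label{cor:classes}
The Cohen--Lyndon property holds for:
\begin{enumerate}
\item finite presentations that pass the weight test with arbitrary real weights;
\item countable presentations that pass the weight test with non-negative weights, and in particular countable locally CAT(0) polygonal complexes;
\item finite presentations that admit a good stacking;
\item finite $C(6)$, $C(4)$--$T(4)$ and $C(3)$--$T(6)$ presentations.
\end{enumerate}
\end{corollary}

Item (4) is the theorem of~\cite{Are23}. The conditions $C(7)$, $C(5)$--$T(4)$ and $C(3)$--$T(6)$ fall under Theorem~\ref{thm:npc} by a direct count. For the two borderline conditions $C(6)$ and $C(4)$--$T(4)$ we check condition (ii) of Theorem~\ref{thm:criterion} instead.

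To our knowledge, items (1)--(3) were previously known only in special cases. The weight test, due to Gersten~\cite{Ger87} and Pride~\cite{Pri88} after Sieradski~\cite{Sie83}, asks for angles on the corners of the relators that satisfy the usual inequalities of non-positive curvature. The angles need not come from a metric. For instance, every cycle-free Adian presentation passes the test with angles $0$ and $\pi$, however long its pieces are. Good stackings were introduced by Louder and Wilton~\cite{LW17}, who showed that one-relator presentations admit them. Thus Theorem~\ref{thm:npc} gives a common proof of the two cases treated by Cohen and Lyndon~\cite{CL63}, namely one-relator and finite $C'(\frac16)$ presentations.

Among other earlier results, staggered presentations are treated in~\cite{ADL11}, and deep Dehn fillings in~\cite{Sun20}. Collapsing theorems for locally finite CAT(0) complexes with convex vertex stars, which bear on item (2), are proven in~\cite{AF24}. A module-theoretic characterisation of the Cohen--Lyndon property appears in~\cite{JLS25}.

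It is essential in Theorem~\ref{thm:npc} to test polygons of area greater than $1$. Testing only those of area $1$ amounts to diagrammatic reducibility, and this is too weak.

\begin{proposition}\label{prop:example}
The presentation $\langle a,e,t\mid a,\ e^{-1}t[e,a]t^{-1}\rangle$ of $\Z$ is diagrammatically reducible, is locally Cohen--Lyndon, and has non-positive immersions, but it does not have the Cohen--Lyndon property.
\end{proposition}

The implications between the various notions of asphericity are studied in~\cite{CCH81,Bis00}. The example is built from a classical locally free group of Kurosh; we include it to delimit the theorems, and do not claim priority for the failure of the implication.

The proof in~\cite{Are23} rebuilds the Cayley graph one cycle at a time, in order of distance from an origin. In our setting there is no distance function adapted to the curvature, and we argue differently. Write an element $g$ as a shortest possible word in a basis of conjugates of relators. Whitehead's inequalities for this word turn out to be the odd-cut inequalities of Edmonds' perfect matching polytope. This yields a surface whose curvature is at least the number of times that any one letter occurs in $g$ (Lemma~\ref{lem:matching}). A curvature bound therefore limits repetitions of letters, and this forces the local bases to stabilise (Proposition~\ref{prop:closed}).

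Edmonds' theorem was applied to regular Whitehead graphs by Kim and Oum~\cite{KO14}, to find surface subgroups of doubles. The quantity $\tau$ is taken from Wilton~\cite{Wil22}, and goes back to Duncan and Howie~\cite{DH91}. Encoding surfaces by a rational cone, as in our proof of Theorem~\ref{thm:npc}, is an idea used in~\cite{Cal09,Wil22}.

\begin{remark}
Wilton's condition $\sigma_+\leq 0$ of non-positive surface curvature~\cite{Wil22} tests only those closed surfaces that are essential in his sense, whereas we test all reduced ones. We do not decide whether his weaker condition implies the Cohen--Lyndon property. A positive answer would contain his conjecture that it implies asphericity.
\end{remark}

\subsection{Structure and strategy} Section~\ref{sec:back} contains the definitions and four classical results that we quote. In Section~\ref{sec:main} we construct surfaces from perfect matchings, prove the stabilisation statement, and deduce Theorems~\ref{thm:criterion} and~\ref{thm:npc}. Section~\ref{sec:app} contains the proofs of Corollary~\ref{cor:classes} and Proposition~\ref{prop:example}, apart from the two borderline small-cancellation cases, which are in the Appendix (Section~\ref{appendix}).

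\section{Background}\label{sec:back}

\subsection{Presentations}

By a \emph{presentation} $P$ we mean a connected countable graph $B$, together with a countable family $R=\{r_i\}_{i\in I}$ of immersed cycles in $B$, no two of which differ by a rotation or a reversal. It is \emph{finite} if $B$ and $I$ are finite. Group presentations with cyclically reduced relators are the case where $B$ is a bouquet.

Let $F=\pi_1B$ and $N=\nclose{R}$, and let $\Gamma\to B$ be the covering with $\pi_1\Gamma=N$. Let $X$ be the universal cover of the $2$-complex of $P$, in which $2$-cells with the same attaching cycle are identified. So $X$ is simply connected and $X^{(1)}=\Gamma$. We write $r_i=\rho_i^{n_i}$, where the \emph{root} $\rho_i\colon C_i\to B$ is an immersed cycle that is not a proper power, and we put $C=\bigsqcup_i C_i$.

\begin{definition}[Cohen--Lyndon subgroups]\label{def:cl}
A \emph{boundary element} is an element of $F$ in the conjugacy class of some $r_i^{\pm1}$. A free basis of a subgroup $H\leq N$ is \emph{good} if it consists of boundary elements, and every boundary element in $H$ is conjugate in $H$ to a basis element or its inverse. A \emph{Cohen--Lyndon subgroup} is a subgroup with a good basis.

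The presentation $P$ has the \emph{Cohen--Lyndon property} if $N$ is a Cohen--Lyndon subgroup. It is \emph{locally Cohen--Lyndon} if every subgroup generated by finitely many boundary elements is a Cohen--Lyndon subgroup.
\end{definition}

The $N$-conjugacy classes of $F$-conjugates of $\langle r_i\rangle$ correspond to the left cosets of $N_F(\langle r_i\rangle)N$. So a good basis of $N$ is the same thing as a decomposition of the form in Theorem~\ref{thm:npc}.

\subsection{Surfaces and curvature}

It is convenient to remove the centres of the polygons from a tiled surface. Surfaces need not be connected or orientable.

\begin{definition}[Surface diagrams]\label{def:npc}
Let $\Sigma$ be a compact surface obtained from a finite graph $Y$ by thickening vertices to discs and edges to bands. A \emph{surface diagram} over $P$ is such a surface, together with a combinatorial map $Y\to B$ and, for each circle of $\partial\Sigma$, a factorisation of its map to $B$ through a covering of some $C_i$. These circles are the \emph{faces}. A face that covers $C_i$ with degree $k$ has area $k/n_i$. The sum of these areas is $\area(\Sigma)$, and
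$$\tau(\Sigma)=\chi(\Sigma)+\area(\Sigma).$$
Each edge of $Y$ has two \emph{sides}, which map to edges of $C$. Each vertex of valence $k$ has $k$ \emph{corners}, which map to vertices of $C$. The diagram is \emph{reduced} if the two sides of each edge map to different edges of $C$. We say that $P$ is \emph{non-positively curved} if $\tau(\Sigma)\leq0$ for every reduced surface diagram $\Sigma$.
\end{definition}

We write $V$ and $E$ for the numbers of vertices and edges of $Y$. Thus $\chi(\Sigma)=V-E$, and there are $2E$ corners.

The \emph{star graph} $\Lambda$ of $P$ has a vertex for each half-edge of $B$. It has an edge for each vertex of $C$, joining the images of the two half-edges at that vertex. A \emph{reduced cycle} in $\Lambda$ is a non-trivial closed path that, read cyclically, has no backtracks. The corners around a vertex of a reduced surface diagram trace out a reduced cycle.

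\begin{definition}[Essential surfaces]\label{def:essential}
Let $1\neq g\in N$. An \emph{essential surface for $g$} is a non-empty compact surface $\Sigma$ with a map $\Sigma\to\Gamma$ that is $\pi_1$-injective on each component, and whose boundary circles are divided into
\begin{enumerate}
\item \emph{faces}, each representing the conjugacy class of $z^d$ for a specified boundary element $z$ and integer $d\geq1$, and
\item \emph{holes}, each representing the conjugacy class of $g^{\pm k}$ for some $k\geq1$.
\end{enumerate}
Every component is required to have both a face and a hole. The sum of the numbers $d$ is $\area(\Sigma)$, and the sum of the numbers $k$ is $\deg(\Sigma)$. Again $\tau(\Sigma)=\chi(\Sigma)+\area(\Sigma)$.
\end{definition}

The following standard argument puts an essential surface into combinatorial form, over any graph.

\begin{lemma}\label{lem:tight}
Let $\Sigma$ be an essential surface, and let $\Gamma\to\Delta$ be a $\pi_1$-injective map to a graph. Then $\Sigma$ is the thickening of a graph $Y$, in such a way that $\Sigma\to\Delta$ is induced, up to homotopy, by a combinatorial map $Y\to\Delta$ that immerses every boundary circle. If both sides of an edge of $Y$ lie on faces, or both lie on holes, then the two bi-infinite paths in $\Delta$ obtained by following $\partial\Sigma$ from these sides are different.
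\end{lemma}

\begin{proof}
Homotope the map so that it immerses $\partial\Sigma$ and is transverse to the midpoints of the edges of $\Delta$. The preimage of the midpoints consists of arcs and circles. By $\pi_1$-injectivity each circle bounds a disc, so the circles can be removed by a homotopy. Cut $\Sigma$ along the arcs. The resulting regions are $\pi_1$-injective and map to contractible sets, so they are discs. Let $Y$ be the dual graph.

Suppose that the two sides of an edge determine the same bi-infinite path. Lift the edge to the universal cover of its component, which is a thickened tree $\widetilde Y$. The two boundary lines through its sides map to the same line of $\widetilde\Delta$. Their stabilisers therefore have commuting images, so they commute, and so they have the same axis in $\widetilde Y$. The two boundary lines run along opposite sides of this axis, so all its vertices have valence $2$. Hence these are the only boundary lines. Since the component has a face and a hole, one of the two sides lies on a face and the other on a hole.
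\end{proof}

\subsection{Four classical results}

For a set $U$ of vertices of a graph, $\delta(U)$ denotes the set of edges with exactly one endpoint in $U$.

\begin{theorem}[Edmonds~\cite{Edm65}]\label{thm:edmonds}
Let $w$ be a non-negative function on the edges of a finite graph without loops, in which parallel edges are allowed. Suppose that $w(\delta(\{v\}))=1$ for each vertex $v$, and that $w(\delta(U))\geq1$ whenever $|U|$ is odd. Then $w$ is a convex combination of indicator functions of perfect matchings.
\end{theorem}

Let $g=a_1\cdots a_\ell$ be a cyclically reduced word in a finite free basis. Its \emph{Whitehead graph} $W$ has the basis elements and their inverses as vertices, and for each $j\in\Z/\ell$ an edge $t_j$ joining $a_j$ to $a_{j+1}^{-1}$. Both $x$ and $x^{-1}$ have valence $\mu(x)$, the number of occurrences of $x^{\pm1}$ in $g$.

\begin{theorem}[{Whitehead; see~\cite[Proposition I.4.16]{LS77}}]\label{thm:whitehead}
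Let $U=\{x\}\cup U_0$ be a set of vertices of $W$, where $U_0=U_0^{-1}$ and $x\notin U_0$. The automorphism that sends $y$ to $x^{-1}yx$ for $y\in U_0$, and fixes the other basis elements, changes the cyclically reduced length of $g$ by $|\delta(U)|-\mu(x)$.
\end{theorem}

\begin{theorem}[Takahasi~\cite{Tak51}]\label{thm:takahasi}
In an infinite strictly ascending chain of finitely generated subgroups of a free group, the ranks are unbounded.
\end{theorem}

A $2$-complex is \emph{diagrammatically reducible} if every combinatorial map to it from a cellulated $2$-sphere has an edge whose two sides map to the same side of the same $2$-cell.

\begin{theorem}[Corson--Trace~\cite{CT00}]\label{thm:corson}
A $2$-complex is diagrammatically reducible if and only if every finite subcomplex of its universal cover collapses to a graph.
\end{theorem}

\section{Main Theorems}\label{sec:main}

\subsection{Factors}

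All Stallings graphs below are based. A \emph{loop} is a single edge whose endpoints coincide.

\begin{lemma}\label{lem:stallings}
Let $H$ be a subgroup of a free group, generated by finitely many conjugates of basis elements and their inverses. Then the Stallings graph $\Theta$ of $H$ is a finite tree with loops attached. Consider the basis of $H$ determined by this tree. Up to inversion and conjugacy in $H$, each of its elements is one of the given generators, and it contains every element of $H$ that is conjugate to an element of the ambient basis.
\end{lemma}

\begin{proof}
A reduced word $uxu^{-1}$ lies in $H$ exactly when $u$ labels a path from the basepoint of $\Theta$ to a loop labelled $x$. So $\pi_1\Theta$ is normally generated by the loops corresponding to the given generators, and deleting these loops leaves a tree. All the assertions follow.
\end{proof}

Let $H$ be a finitely generated Cohen--Lyndon subgroup. A \emph{factor} of $H$ is a subgroup generated by a subset of some good basis. An element or subgroup of $H$ \emph{fills} $H$ if it lies in no proper factor.

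\begin{lemma}\label{lem:factors}
Let $H'$ be a Cohen--Lyndon subgroup, and let $H\leq H'$ be generated by finitely many boundary elements. In \textup{(3)} and \textup{(4)}, assume that $H'$ is finitely generated and that $A$ is a factor of $H'$.
\begin{enumerate}
\item Every basis of $H'$ consisting of boundary elements is good. Any two such bases have the same image in the abelianisation of $H'$, up to signs.
\item $H$ is a Cohen--Lyndon subgroup.
\item Every good basis of $A$ extends to a good basis of $H'$. In particular, every factor of $A$ is a factor of $H'$.
\item $A\cap H$ is a factor of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a good basis of $H'$. Each element of another basis of boundary elements is conjugate to an element of the fixed basis or its inverse. Abelianising shows that this correspondence is a bijection, which gives (1). Part (2) follows from Lemma~\ref{lem:stallings}, and (3) follows from (1).

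For (4), form the Stallings graph $\Theta$ of $H$ using a good basis of $H'$ that contains a basis of $A$. Consider the subgraph whose edges are labelled by elements of $A$. Its component at the basepoint has fundamental group $A\cap H$. This component is a subtree with some loops attached, so $A\cap H$ is generated by part of the basis in Lemma~\ref{lem:stallings}.
\end{proof}

\begin{lemma}\label{lem:collapse}
If every finite subcomplex of $X$ collapses to a graph, then $P$ is locally Cohen--Lyndon.
\end{lemma}

\begin{proof}
Let $L\subset X$ be a finite connected subcomplex containing the basepoint. Reversing the collapse, we build $L$ from a connected graph by repeatedly adding an edge, together with a $2$-cell that crosses it exactly once. So the subgroup $\pi_1L^{(1)}$ of $N$ has a basis that includes a boundary element for each $2$-cell of $L$. Given finitely many boundary elements, we can choose $L$ so large that each of them is conjugate in $\pi_1L^{(1)}$ to one of these basis elements or its inverse.

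Let $H$ be generated by finitely many boundary elements. By Lemma~\ref{lem:stallings}, it has a basis $x_1,\ldots,x_m$ of boundary elements. Let $z\in H$ be another boundary element, and apply that lemma again with an $L$ chosen for $x_1,\ldots,x_m,z$. We obtain a second basis of $H$ that contains each of these elements, up to conjugacy in $H$ and inversion. By abelianising, the $x_i$ account for all of the second basis. So $z$ is conjugate in $H$ to some $x_i^{\pm1}$.
\end{proof}

\subsection{Surfaces from perfect matchings}

The next lemma converts repetitions of a letter into curvature.

\begin{lemma}\label{lem:matching}
Let $H$ be a finitely generated Cohen--Lyndon subgroup and let $1\neq g\in H$. Choose a good basis of $H$ in which the word length of $g$ is least. Then there is an essential surface $\Sigma$ for $g$ such that, for every element $x$ of this basis,
$$\tau(\Sigma)\geq\mu(x)\deg(\Sigma).$$
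\end{lemma}

\begin{proof}
An automorphism of $H$ that conjugates each basis element takes good bases to good bases. So the word $g=a_1\cdots a_\ell$ is cyclically reduced, and no such automorphism decreases its cyclically reduced length. Let $W$ be its Whitehead graph. By Theorem~\ref{thm:whitehead},
\begin{equation}\label{eq:cut}
|\delta_W(U)|\geq\mu(x)\qquad\text{whenever }U=\{x\}\cup U_0,\quad U_0=U_0^{-1},\quad x\notin U_0 .
\end{equation}

\textbf{Alternating cycles:} Form $W^+$ by adding to $W$ an edge $m_x$ from $x$ to $x^{-1}$ for each basis element $x$. These edges form a perfect matching $\mathcal M_0$, and $W^+$ has no loops. Put $\epsilon=1/(2\ell)$, and define
$$w(t_j)=\epsilon,\qquad w(m_x)=1-\epsilon\mu(x)\geq\tfrac12 .$$
The weights at each vertex add up to $1$. If $|U|$ is odd, then $\delta(U)$ contains an odd number of edges of $\mathcal M_0$. If it contains at least three, then $w(\delta(U))\geq\frac32$. If it contains just one, then $U$ has the form in~\eqref{eq:cut}, and
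$$w(\delta(U))=1-\epsilon\mu(x)+\epsilon|\delta_W(U)|\geq1 .$$
So Theorem~\ref{thm:edmonds} applies. As $w$ is rational, it is the average of a finite list of perfect matchings $\mathcal M_1,\ldots,\mathcal M_q$. Each $t_j$ lies in exactly $n=\epsilon q$ of them.

The symmetric difference of $\mathcal M_i$ and $\mathcal M_0$ is a disjoint union of embedded cycles, possibly of length $2$, that alternate between $W$ and $\mathcal M_0$. Let $\mathcal Z$ be the list of all these cycles for $1\leq i\leq q$, with repetitions. Each $t_j$ occurs $n$ times in $\mathcal Z$. An alternating cycle through the vertex $x$ uses exactly one edge of $W$ at $x$, so exactly $n\mu(x)$ members of $\mathcal Z$ pass through $x$. Hence
\begin{equation}\label{eq:many}
|\mathcal Z|\geq n\mu(x).
\end{equation}

\textbf{The surface:} For each $Z\in\mathcal Z$ take a disc. Give it one half-band for each vertex of $Z$, in the cyclic order of $Z$, so that its corners correspond to the edges of $Z$. Each half-band lies between a corner of type $t_j$ and a corner of type $m_x$. Label the half-band at the end $a_j$ of a corner $t_j$ by $(j,+)$, and the one at the end $a_{j+1}^{-1}$ by $(j+1,-)$.

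For each $j$ there are $n$ half-bands labelled $(j,-)$ and $n$ labelled $(j,+)$. Pair them arbitrarily. Join each pair into a band, so that one side connects the two $t$-corners and the other connects the two $m$-corners. Label this band $a_j$, read from $(j,-)$ to $(j,+)$. We obtain a thickening $\Sigma$ of a labelled graph $Y$ with $|\mathcal Z|$ vertices and $n\ell$ edges.

The labels of the edges entering the vertex $Z$ of $Y$ are the vertices of the cycle $Z$, and these are distinct. So $Y$ immerses in the bouquet on the chosen basis. Composing with a map from this bouquet to $\Gamma$ that induces the inclusion $H\leq N$, we get a map $\Sigma\to\Gamma$ that is $\pi_1$-injective on each component.

A boundary circle through $t$-corners passes from a band of index $j$ to one of index $j+1$, so it reads a power of $g$; call it a hole. A boundary circle through $m$-corners reads a power of a basis element; call it a face. Every band has one side of each kind. So $\Sigma$ is an essential surface for $g$, of degree $n$ and area $n\ell$. Therefore
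$$\tau(\Sigma)=(|\mathcal Z|-n\ell)+n\ell=|\mathcal Z|,$$
and~\eqref{eq:many} finishes the proof.
\end{proof}

\subsection{Ascending chains}

Let $H\leq H'\leq H''$ be non-trivial finitely generated Cohen--Lyndon subgroups. Let $\Theta$ and $\Theta'$ be the Stallings graphs of $H$ and $H'$ for a good basis of $H''$. They are trees with loops attached, and the natural immersion $f\colon\Theta\to\Theta'$ sends loops to loops.

\begin{definition}[Arcs and survival]\label{def:arcs}
Mark the basepoint of $\Theta$, the vertices that carry loops, and the branch vertices of its maximal tree. The marked vertices divide this tree into paths, which we call \emph{arcs}. An arc \emph{survives in $\Theta'$} if it contains an edge $e$ such that $f(e)$ is not a loop and $e$ is the only edge mapping to $f(e)$.
\end{definition}

Every leaf of the maximal tree is the basepoint or carries a loop. It follows that there are at most $2\rank H$ arcs, whichever $H''$ and basis are used.

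\begin{lemma}\label{lem:survive}
If $H$ fills $H'$, then every loop of $\Theta'$ is the image of an edge of $\Theta$ that lies in no surviving arc.
\end{lemma}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_s$ be the surviving arcs. Choose an edge of $\alpha_i$ as in Definition~\ref{def:arcs}, and let $\varepsilon_i$ be its image. Then $f(\alpha_i)=p_i\varepsilon_iq_i$, where the paths $p_i$ and $q_i$ avoid all of $\varepsilon_1,\ldots,\varepsilon_s$. The images of the edges outside the $\alpha_i$ avoid them too. Let $\bar p_i$ and $\bar q_i$ be obtained from $p_i$ and $q_i$ by deleting all loops. Define $\bar f\colon\Theta\to\Theta'$ by $\bar f(\alpha_i)=\bar p_i\varepsilon_i\bar q_i$, and by $\bar f=f$ elsewhere.

Let $\psi\colon\Theta'\to\Theta'$ fix all vertices and all edges other than the $\varepsilon_i$, and put
$$\psi(\varepsilon_i)=(\bar p_i^{-1}p_i)\,\varepsilon_i\,(q_i\bar q_i^{-1}).$$
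The paths in brackets are closed and avoid every $\varepsilon_j$, so inverting them defines a homotopy inverse of $\psi$. Since $\psi$ fixes every loop, the automorphism $\psi_*$ of $H'$ conjugates each element of a good basis. It therefore takes proper factors to proper factors. By construction $f_*=\psi_*\bar f_*$.

Suppose that all preimages of a loop $y$ lie in surviving arcs. Then the image of $\bar f$ misses $y$, so $\bar f_*(\pi_1\Theta)$ lies in a proper factor of $H'$. Hence so does $H=\psi_*\bar f_*(\pi_1\Theta)$, a contradiction.
\end{proof}

Call a finitely generated Cohen--Lyndon subgroup \emph{closed} if it is a factor of every finitely generated Cohen--Lyndon subgroup that contains it. As in the classical freeness criteria for countable groups, the point is to find enough closed subgroups. This is our main technical result.

\begin{proposition}\label{prop:closed}
Suppose that $P$ satisfies condition \textup{(iii)} of Theorem~\ref{thm:criterion}. Then every finitely generated Cohen--Lyndon subgroup $H_0$ is contained in a closed one.
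\end{proposition}

\begin{proof}
The trivial subgroup is closed, so assume $H_0\neq1$. Let $g$ be the product of the elements of a good basis of $H_0$. By Lemma~\ref{lem:factors}(1) and abelianisation, $g$ fills $H_0$. Choose an integer $M\geq1$ with $\tau(\Sigma)\leq M\deg(\Sigma)$ for all essential surfaces $\Sigma$ for $g$. Suppose that no closed subgroup contains $H_0$.

\textbf{A chain filled by $g$:} We construct finitely generated Cohen--Lyndon subgroups
$$H_0\subsetneq H_1\subsetneq H_2\subsetneq\cdots,$$
each filled by $g$. Given $H_n$, which is not closed, choose a finitely generated Cohen--Lyndon subgroup $H'\geq H_n$ of which it is not a factor. Let $H_{n+1}$ be a factor of $H'$ of least rank containing $H_n$. Then $H_{n+1}\neq H_n$, and $H_n$ fills $H_{n+1}$ by Lemma~\ref{lem:factors}(3). If a factor $A$ of $H_{n+1}$ contains $g$, then $A\cap H_n=H_n$ by Lemma~\ref{lem:factors}(4), and so $A=H_{n+1}$. Thus $g$ fills $H_{n+1}$.

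\textbf{Bounded fibres:} For each $j$, choose a good basis of $H_j$ in which $g$ is shortest. By Lemma~\ref{lem:matching}, $\mu(x)\leq M$ for every element $x$ of this basis. For $k\leq j$, let $\Theta^j_k$ be the Stallings graph of $H_k$ for this basis.

Since $g$ fills $H_k$, the path representing $g$ crosses every loop of $\Theta_k^j$. Every other edge separates the basepoint from some loop, so the path crosses every edge. Consequently, for $k\leq n\leq j$, the map $\Theta^j_k\to\Theta^j_n$ is surjective, and every edge has at most $M$ preimages.

\textbf{Choosing the stages:} Let $s_j(k,n)$ be the number of arcs of $\Theta^j_k$ that survive in $\Theta^j_n$. It is at most $2\rank H_k$. By a diagonal argument, there are an infinite set $J$ of indices and numbers $s(k,n)$ such that, for each pair $k\leq n$, we have $s_j(k,n)=s(k,n)$ for all large $j\in J$.

An arc of $\Theta^j_k$ that survives in $\Theta^j_{n'}$ also survives in $\Theta^j_n$ for $k\leq n\leq n'$. So $s(k,n)$ is non-increasing in $n$, and we can choose $\varphi(k)>k$ such that it is constant for $n\geq\varphi(k)$. Put $k_0=0$ and $k_{i+1}=\varphi(k_i)$. By Theorem~\ref{thm:takahasi}, there is an $n>k_M$ with $\rank H_n>\rank H_{k_M}$.

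Fix this $n$ and a sufficiently large $j\in J$, and drop $j$ from the notation. For $0\leq i<M$, an arc of $\Theta_{k_i}$ survives in $\Theta_n$ if and only if it survives in $\Theta_{k_{i+1}}$, since these two sets of arcs are nested and have the same size.

\textbf{The contradiction:} The graph $\Theta_n$ has more loops than $\Theta_{k_M}$, so it has a loop $y$ that is not the image of a loop of $\Theta_{k_M}$. Then no preimage of $y$ in any $\Theta_{k_i}$, for $i\leq M$, is a loop. Let $d_i$ be the number of preimages of $y$ in $\Theta_{k_i}$, so that $1\leq d_i\leq M$.

Let $i<M$. As $H_{k_i}$ contains $g$, it fills $H_n$. By Lemma~\ref{lem:survive}, $y$ has a preimage $e$ in an arc of $\Theta_{k_i}$ that does not survive in $\Theta_n$. That arc does not survive in $\Theta_{k_{i+1}}$ either. The image of $e$ in $\Theta_{k_{i+1}}$ maps to $y$, so it is not a loop, and it must therefore have at least two preimages in $\Theta_{k_i}$. Since $\Theta_{k_i}\to\Theta_{k_{i+1}}$ is surjective, $d_i>d_{i+1}$. We obtain
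$$M\geq d_0>d_1>\cdots>d_M\geq1,$$
which is impossible.
\end{proof}

We can now prove the characterisation.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (i). Then $P$ is locally Cohen--Lyndon by Lemma~\ref{lem:factors}(2). Let $\Delta$ be the bouquet on a good basis of $N$, and let $\ell$ be the cyclically reduced length of $g$ in this basis. Apply Lemma~\ref{lem:tight} to an essential surface $\Sigma$ for $g$ and the homotopy equivalence $\Gamma\to\Delta$. A face of area $d$ reads $x^{\pm d}$ for a basis element $x$. If both sides of an edge lay on faces, they would determine the same bi-infinite path. So every side on a face is opposite a side on a hole, and $\area(\Sigma)\leq\ell\deg(\Sigma)$. This proves (ii).

Condition (ii) implies (iii), because $\chi(\Sigma)\leq0$.

Assume (iii), and enumerate the boundary elements as $z_1,z_2,\ldots$\,. Put $K_0=1$. Given a closed subgroup $K_{i-1}$, the subgroup $\langle K_{i-1},z_i\rangle$ is Cohen--Lyndon because $P$ is locally Cohen--Lyndon. By Proposition~\ref{prop:closed}, it lies in a closed subgroup $K_i$. Each $K_{i-1}$ is a factor of $K_i$, so by Lemma~\ref{lem:factors}(3) these subgroups have nested good bases. The union of the bases is a free basis of $\bigcup_iK_i=N$, and each $z_i$ is conjugate in $K_i$ to one of its elements or to the inverse of one. This proves (i).
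\end{proof}

\subsection{Non-positive curvature}

We first check the local condition.

\begin{lemma}\label{lem:local}
Every non-positively curved presentation is locally Cohen--Lyndon.
\end{lemma}

\begin{proof}
We claim that $\rho_i$ has order exactly $n_i$ in $F/N$. Otherwise some $\rho_i^j$ with $n_i\nmid j$ bounds a disc diagram. Choose $i$, $j$ and the diagram so that its number $m$ of $2$-cells is least. Thickening its $1$-skeleton in the sphere gives a surface diagram with $m+1$ faces and
$$\tau=(1-m)+m+|j|/n_i>0 .$$
So the two sides of some edge map to the same edge of some $C_l$. Orient the faces using an orientation of the sphere. The two faces along this edge then read $\rho_l^{a}$ and $\rho_l^{-b}$ with $a,b>0$, so they are distinct. Deleting the edge merges them into a face whose label freely reduces to a conjugate of $\rho_l^{a-b}$. If neither is the outer face, then $a=b$, and van Kampen's lemma gives a diagram for $\rho_i^j$ with at most $m-2$ cells. Otherwise $l=i$, and it gives a diagram for $\rho_i^{|j|-n_i}$ with at most $m-1$ cells. Both contradict minimality, and the claim follows.

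By the claim, the boundaries of the $2$-cells of $X$ are precisely the components of the fibre product $\Gamma\times_BC$. So different sides of $2$-cells along an edge of $X$ map to different edges of $C$. A cellulated sphere contradicting the diagrammatic reducibility of $X$ would thus give a reduced surface diagram with $\tau=2$. Hence $X$ is diagrammatically reducible, and Theorem~\ref{thm:corson} and Lemma~\ref{lem:collapse} apply.
\end{proof}

For $1\neq g\in N$, let $|g|$ be the length of the immersed cycle in $B$ representing its conjugacy class. Let $P_g$ be obtained from $P$ by adding the root of this cycle to $C$ as a new component, even if it is a copy of an old one. In a surface diagram over $P_g$, we call the faces over the new component \emph{holes}, and give them area $0$. By Lemma~\ref{lem:tight} with $\Delta=B$, every essential surface $\Sigma$ for $g$ gives a reduced surface diagram over $P_g$ with the same value of $\tau$, whose holes have total length $|g|\deg(\Sigma)$.

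\begin{proof}[Proof of Theorem~\ref{thm:npc}]
Fix $1\neq g\in N$. By Lemma~\ref{lem:local} and Theorem~\ref{thm:criterion}, it suffices to find a constant $M$ such that every reduced surface diagram over $P_g$, with holes of total length $h$, satisfies $\tau\leq Mh$.

Call a reduced cycle in the star graph of $P_g$ \emph{short} if it crosses each oriented edge at most once. As $P$ is finite, there are finitely many short cycles. Each time a reduced cycle passes through a half-edge of an edge $e$ of $B$, it determines an unordered pair of distinct edges of $C$ over $e$. We call this pair a \emph{turn} at that half-edge.

Let $\mathcal Y$ be the monoid of vectors $y=(y_Z)$ of non-negative integers, indexed by the short cycles, that satisfy the following linear equations: for each edge $e$ of $B$ and each pair of distinct edges of $C$ over $e$, the pair occurs equally often as a turn at the two half-edges of $e$. Here each $Z$ is counted $y_Z$ times. Let $h(Z)$ be the number of hole corners of $Z$. Let $a(Z)$ be the sum, over its other corners, of $1/|r_i|$, where $r_i$ is the relator to which the corner belongs. Define linear functions
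$$h(y)=\sum_Zy_Zh(Z),\qquad T(y)=\sum_Zy_Z\Big(1-\frac{|Z|}{2}+a(Z)\Big).$$

Given $y\in\mathcal Y$, take $y_Z$ discs with corners as prescribed by $Z$. The equations allow us to join their half-bands in pairs, matching sides that lie over the same edge of $C$. The result is a reduced surface diagram over $P_g$ with $\tau=T(y)$ and holes of total length $h(y)$. If $h(y)=0$, it is a diagram over $P$, so $T(y)\leq0$. By Gordan's lemma, $\mathcal Y$ is finitely generated. So there is an $M\geq0$ with $T\leq Mh$ on each generator, and hence on all of $\mathcal Y$.

Finally, let $\Sigma$ be a reduced surface diagram over $P_g$, and consider the reduced cycles at its vertices. A cycle that crosses an oriented edge twice can be cut there into two reduced cycles, which together have the same corners and turns. Repeating this, we obtain a vector $y\in\mathcal Y$ such that $h(y)$ is the total length of the holes of $\Sigma$. Cutting only increases the number of cycles, so $\tau(\Sigma)\leq T(y)\leq Mh(y)$.
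\end{proof}

\section{Applications and a counterexample}\label{sec:app}

\subsection{The weight test}

\begin{definition}
A presentation \emph{passes the weight test} if there is a function $\omega$ from the edges of $\Lambda$, that is, from the vertices of $C$, to $\R$ such that
\begin{enumerate}
\item every reduced cycle in $\Lambda$ has total weight at least $2\pi$, and
\item $n_i\sum_{c\in C_i^{(0)}}(\pi-\omega(c))\geq2\pi$ for every $i$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Corollary~\ref{cor:classes}(1) and (2)]
Summing $\omega$ over the $2E$ corners of a reduced surface diagram gives
$$2\pi V\leq\sum\omega\leq2\pi E-2\pi\area .$$
So $P$ is non-positively curved, and (1) follows from Theorem~\ref{thm:npc}.

Now let $P$ be countable and $\omega\geq0$. It is locally Cohen--Lyndon by Lemma~\ref{lem:local}. In a reduced surface diagram over $P_g$ with holes of total length $h$, give weight $2\pi$ to each of the $h$ hole corners. Every vertex has total weight at least $2\pi$, so
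$$2\pi V\leq\pi(2E-h)-2\pi\area+2\pi h,$$
that is, $\tau\leq h/2$. Thus $\tau(\Sigma)\leq\frac12|g|\deg(\Sigma)$ for every essential surface for $g$, and Theorem~\ref{thm:criterion} applies. In a locally CAT(0) complex of convex Euclidean or hyperbolic polygons, the angles are such weights, by the link condition.
\end{proof}

\subsection{Stackings}

A \emph{stacking} is an embedding $C\to B\times\R$ that lifts $C\to B$. It is \emph{good} if each $C_i$ contains an edge that is the highest over its image in $B$, and an edge that is the lowest. The count below is of the kind used in~\cite{DH91,HW16,LW17}.

\begin{proof}[Proof of Corollary~\ref{cor:classes}(3)]
In a reduced surface diagram, the stacking makes one side of each edge \emph{upper} and the other \emph{lower}. Call a corner a \emph{switch} if it lies between an upper side and a lower side. Each time a face runs around $C_i$, it meets an upper side and a lower side, so there are at least $2\area$ switches.

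Around a vertex, consecutive corners have different heights. A highest corner lies between two upper sides, and a lowest corner between two lower sides. So at least $2V$ corners are not switches. Hence $2E\geq2V+2\area$, and Theorem~\ref{thm:npc} applies.
\end{proof}

\subsection{Small-cancellation}

A \emph{piece} is a non-trivial immersed path in $B$ with two different lifts to $C$. The condition $C(p)$ says that no relator, read cyclically, is a concatenation of fewer than $p$ pieces. The condition $T(q)$ says that $\Lambda$ has no reduced cycle of length $k$ with $3\leq k<q$.

\begin{lemma}\label{lem:stable}
Let $\frac1p+\frac1q\leq\frac12$. Suppose that $P$ satisfies $T(q)$, and that no power $r_i^d$ with $d\geq1$, read cyclically, is a concatenation of fewer than $pd$ pieces. Then $P$ is non-positively curved.
\end{lemma}

\begin{proof}
Consider a reduced surface diagram. No component of $Y$ is a circle, since no relator is a piece. Suppress the vertices of valence $2$, leaving $V'$ vertices and $E'$ edges. Each edge is now a piece, so $p\area\leq2E'$. By $T(q)$, we have $qV'\leq2E'$. Hence $\tau\leq2E'(\frac1q-\frac12+\frac1p)\leq0$.
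\end{proof}

The hypothesis on powers follows from $C(p+1)$, under which any $p$ consecutive pieces of $r_i^d$ have total length less than $|r_i|$. It also follows from $C(p)$ when all pieces have length $1$. This is the case under $T(6)$, as Pride observed~\cite{Pri88}: a longer piece gives two parallel edges of $\Lambda$, and hence a reduced cycle of length $4$. So Theorem~\ref{thm:npc} applies to finite $C(7)$, $C(5)$--$T(4)$ and $C(3)$--$T(6)$ presentations. The rest of Corollary~\ref{cor:classes}(4) is proven in the Appendix.

\subsection{Diagrammatic reducibility is not enough}

Recall that a $2$-complex has \emph{non-positive immersions} if every compact connected complex immersed in it is contractible or has $\chi\leq0$.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The group is infinite cyclic, generated by $t$. The graph $\Gamma$ is a line with loops $a_i$ and $e_i$ at each vertex $i\in\Z$. Suppressing the edges of the line from the notation, $X$ has $2$-cells $A_i$ and $R_i$ attached along $a_i$ and $e_i^{-1}[e_{i+1},a_{i+1}]$.

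In a finite subcomplex, the cell $R_i$ of least index has $e_i$ as a free edge. If there is no cell $R_i$, then each $A_i$ has $a_i$ as a free edge. So every finite subcomplex of $X$ collapses to a graph. The presentation is therefore diagrammatically reducible and locally Cohen--Lyndon. The same collapsing argument applies to every finite complex immersed in $X$.

Let $L$ be compact, connected and immersed in the presentation complex. If $L$ lifts to $X$, then it collapses to a graph, so it is contractible or has $\chi(L)\leq0$. Otherwise it has an infinite cyclic cover $\widehat L$ immersed in $X$, and $H_2(\widehat L;\Q)=0$. Computing $\chi(L)$ from the ranks of the homology groups of $\widehat L$ over $\Q[\Z]$ gives $\chi(L)\leq0$.

Suppose that $N$ had a good basis. Killing all conjugates of the second relator would amount to killing a subset of this basis, so the group
$$K=\langle a_i,e_i\ (i\in\Z)\mid e_i=[e_{i+1},a_{i+1}]\rangle$$
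would be free. Let $K_m$ be presented by the generators with $|i|\leq m$ and the relations that involve only them. It is free on $e_m$ and the $a_i$ with $|i|\leq m$, and the natural map $K_m\to K_{m+1}$ is injective. So $e_0\neq1$ in $K=\bigcup_mK_m$. But $e_0$ lies in every term of the lower central series of $K$, whereas free groups are residually nilpotent.
\end{proof}

\section{Appendix: the C(6) and C(4)--T(4) cases}\label{appendix}

The condition $C(p)$ does not formally imply the hypothesis of Lemma~\ref{lem:stable}. To show that Theorem~\ref{thm:criterion} recovers the whole of~\cite[Theorem 1.1]{Are23}, we verify condition (ii) for a finite $C(6)$ or $C(4)$--$T(4)$ group presentation $P$. As in~\cite{Are23}, we use distance from an origin.

We may assume that every generator occurs in a relator, since adding unused generators replaces $N$ by a free product of conjugates of it and preserves the Cohen--Lyndon property. Then $X$ is a locally finite, simply connected small-cancellation complex covered by its $2$-cells. We quote the following facts.
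\begin{enumerate}[label=(\alph*)]
\item The $2$-cells of $X$ are embedded. Two distinct $2$-cells that meet do so in a vertex or a single piece. Three pairwise intersecting $2$-cells have a common point. See~\cite{OP18,Hod20}.
\item In the $C(6)$ case, the intersection graph of the $2$-cells is the $1$-skeleton of a systolic complex~\cite{Wis03,OP18}. Let $h$ be the distance from a fixed vertex in such a graph, and let $h(c)=k\geq1$. The neighbours of $c$ at level $k-1$ are pairwise adjacent, and every neighbour of $c$ at level $k$ is adjacent to one of them~\cite[Section 7]{JS06}.
\item In the $C(4)$--$T(4)$ case, the bipartite incidence graph of the vertices and $2$-cells of $X$ is modular~\cite{Hod20}. That is, any three of its vertices have a \emph{median}, a vertex lying on a geodesic between each two of them.
\end{enumerate}
In the $C(6)$ case, define $h$ on $2$-cells as in (b). In the $C(4)$--$T(4)$ case, let $h$ be the distance from a fixed vertex $o$ of $X$ in the graph of (c).

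\begin{lemma}\label{lem:outward}
Every $2$-cell $c$ has an edge $e(c)$ such that $h(c')>h(c)$ for all other $2$-cells $c'$ containing $e(c)$.
\end{lemma}

\begin{proof}
Otherwise $\partial c$ is covered by the paths $c\cap c'$ with $c'\neq c$ and $h(c')\leq h(c)$. Note that if finitely many subpaths of a circle all meet a subpath $Q$, then their union with $Q$ is covered by $Q$ and at most two of them.

In the $C(6)$ case, $k=h(c)\geq1$. Let $Q$ be the intersection of $c$ with a neighbour at level $k-1$. By (a) and (b), each path $c\cap c'$ with $h(c')=k-1$ meets $Q$, and each path $c\cap c'$ with $h(c')=k$ meets one of the former paths. So five pieces cover $\partial c$, a contradiction.

In the $C(4)$--$T(4)$ case, let $D$ be the set of vertices of $c$ at level $h(c)-1$. Each of the paths $c\cap c'$ meets $D$. This is clear if $h(c')<h(c)$, and if $h(c')=h(c)$ then a median of $o,c,c'$ is such a point.

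For distinct $u,v\in D$, a median of $o,u,v$ is a $2$-cell other than $c$ containing both, so one of the two subpaths of $\partial c$ between them is a piece. Let $Q$ be a longest piece in $\partial c$ with endpoints in $D$, or let $Q=D$ if $D$ is a single vertex. If some $w\in D$ lay outside $Q$, then by maximality the two paths that join $w$ to the ends of $Q$ outside $Q$ would be pieces, contradicting $C(4)$. So $D\subset Q$. All the paths $c\cap c'$ then meet $Q$, so three pieces cover $\partial c$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}(4)]
In a finite subcomplex of $X$, a $2$-cell $c$ maximising $h$ has $e(c)$ as a free edge. So $P$ is locally Cohen--Lyndon by Lemma~\ref{lem:collapse}.

Let $\gamma$ be the immersed cycle in $\Gamma$ representing $g$, and let $\ell(c)$ be the number of times that it crosses $e(c)$. Apply Lemma~\ref{lem:tight}, with $\Delta=\Gamma$, to an essential surface $\Sigma$ for $g$. Let $d(c)$ be the total area of the faces over $\partial c$. A side of such a face that lies over $e(c)$ is opposite a hole, or opposite a face over another $2$-cell. Hence
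$$d(c)\leq\ell(c)\deg(\Sigma)+\sum_{c'\neq c,\ e(c)\subset c'}d(c'),$$
and every $c'$ in the sum has $h(c')>h(c)$.

Let $h_0$ be the greatest value of $h$ on a $2$-cell that meets $\gamma$. A $2$-cell maximising $h$ subject to $d(c)>0$ must have $\ell(c)>0$, so $d(c)=0$ whenever $h(c)>h_0$. Only finitely many $2$-cells have $h(c)\leq h_0$. Downward induction on $h$ now bounds $\area(\Sigma)=\sum_cd(c)$ by a constant multiple of $\deg(\Sigma)$, where the constant depends only on $P$ and $g$. So condition (ii) of Theorem~\ref{thm:criterion} holds.
\end{proof}

\end{document}
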